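\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sd}{\mathsf d}
\newcommand{\sx}{\mathsf x}
\newcommand{\ain}{a^{\rm in}}
\newcommand{\aout}{a^{\rm out}}

\title[Non-uniqueness for a system of qDNLS]{Non-uniqueness below the energy space for a system of quadratic derivative nonlinear Schr\"odinger equations}
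\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the system of quadratic derivative nonlinear Schr\"odinger equations of M.~Colin and T.~Colin on $\R^d$. Under the mass resonance condition and for $d\le3$, the iteration argument gives well-posedness in $H^s$ exactly when $s\ge1$. We prove that, apart from two ratios of the coefficients, this is the true threshold. For every $s<1$ and $d\ge1$ there are small data in $H^s$ with two solutions, both strong limits of smooth solutions, whose difference is a Schwartz function. For $d\ge2$ such data are dense in $H^s$, so the flow map has no continuous extension to any open set. We also obtain density for $s<\frac12$ in the other resonant regime.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{sys}
\begin{cases}
(i\p_t+\alpha\Delta)u=-(\nabla\cdot w)v,\\
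(i\p_t+\beta\Delta)v=-(\nabla\cdot\overline w)u,\\
(i\p_t+\gamma\Delta)w=\nabla(u\cdot\overline v),\\
(u,v,w)|_{t=0}=U_0\in\cH^s:=(H^s(\R^d))^{3d},
\end{cases}
\end{equation}
for $\C^d$-valued functions $u,v,w$, with $\alpha,\beta,\gamma\in\R\setminus\{0\}$. Colin and Colin \cite{CC} derived it in the study of laser-plasma interaction. The scaling critical exponent is $s_c=\frac d2-1$, and the energy space is $\cH^1$. The resonances are governed by
\[
\theta:=\beta\gamma-\alpha\beta-\alpha\gamma,\qquad
\kappa:=(\alpha-\beta)(\alpha-\gamma)(\beta+\gamma).
\]
The case $\theta=0$ is called mass resonant.

We begin with the known results. For $\kappa\ne0$, Hirayama \cite{Hi} and Hirayama and Kinoshita \cite{HK} proved local well-posedness in the following ranges.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $d=1$ & $d=2$ & $d=3$\\ \hline
$\theta>0$ & $s\ge0$ & $s\ge0$ & $s\ge1/2$\\ \hline
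$\theta=0$ & $s\ge1$ & $s\ge1$ & $s\ge1$\\ \hline
$\theta<0$ & $s\ge1/2$ & $s\ge1/2$ & $s>1/2$\\ \hline
\end{tabular}
\end{center}
Put $s_*=1$ if $\theta=0$ and $s_*=\frac12$ if $\theta<0$. The flow map is not $C^2$ for $s<s_*$ by \cite{Hi}. See \cite{HKO2} for the almost complete classification of the exponents that admit a smooth flow map. Hirayama, Kinoshita and Okamoto \cite{HKO1} went below $s_*$ in a class of radial data. For example, when $\theta=0$ and $d=2,3$, they solved \eqref{sys} in that class for $s>\frac12$.

These papers show that $s_*$ is optimal for the iteration argument. They leave open whether it is optimal for the equation. The distinction matters for this system. When $\alpha=\gamma$ and $\beta+\gamma\neq0$, the flow map on $\R$ is not $C^2$ for any $s$, and yet the problem is well-posed for large $s$ \cite{HKO3,Ak}. Actual ill-posedness was proved for $\beta+\gamma=0$, on the torus in \cite{HKO4} and on $\R^d$ by Kondo and Okamoto \cite{KO}. There the growth rate of a perturbation is unbounded in the frequency even on a smooth background, which does not happen when $\kappa\ne0$.

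Our aim is to prove that uniqueness itself fails below $s_*$. Throughout we assume
\begin{equation}\label{coef}
\theta\le0,\qquad \beta+\gamma\ne0,\qquad |\alpha|\ne|\beta|,\qquad |\alpha|\ne|\gamma|.
\end{equation}
If $\alpha,\beta,\gamma$ have the same sign, this means $\theta\le0$ and $\kappa\ne0$. If $\theta=0$, it excludes only the ratios $\alpha:\beta:\gamma=2:-2:1$ and $2:1:-2$.

\begin{defn}
A datum $U_0\in\cH^s$ is \emph{branching} if, for some $T>0$, \eqref{sys} has solutions $U^{(0)},U^{(1)}\in C([0,T];\cH^s)$ with the following properties.
\begin{enumerate}
\item[(a)] Each is the limit in $C([0,T];\cH^s)$ of solutions that belong to $C([0,T];\cS)$.
\item[(b)] Each differs from the free evolution of $U_0$ by an element of $C([0,T];\cS)$.
\item[(c)] $U^{(0)}(t)\ne U^{(1)}(t)$ along a sequence $t\downarrow0$, although every Schwartz seminorm of the difference is $O(t^n)$ for all $n$.
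\end{enumerate}
\end{defn}

The main results are as follows.

\begin{thm}\label{thm1}
Assume \eqref{coef} and $\theta=0$. Let $d\ge1$ and $s<1$. There are arbitrarily small branching data in $\cH^s$ of the form $(u_0,0,0)$, with $U^{(0)}=(e^{it\alpha\Delta}u_0,0,0)$.
\end{thm}

\begin{thm}\label{thm2}
Assume \eqref{coef}. Let $d\ge2$ and $s<s_*$. Then the branching data are dense in $\cH^s$.
\end{thm}

By (a) and (c), the flow map on Schwartz data has no continuous extension at a branching datum, however short the time interval. Together with \cite{Hi}, this gives the sharp threshold.

\begin{cor}
Assume \eqref{coef}, $\theta=0$ and $1\le d\le3$. Then \eqref{sys} is locally well-posed in $\cH^s$ if and only if $s\ge1$. If $d=2,3$ and $s<1$, the flow map does not extend continuously to any nonempty open subset of $\cH^s$.
\end{cor}

\begin{rem}
For $d\le3$, Theorem \ref{thm1} includes scaling subcritical exponents; for $d=1$ it reaches $s_c+\frac32-$. By (b), no restriction to Bourgain, Strichartz or $U^p$ spaces restores uniqueness. Moreover, the well-posedness theorem of \cite{HKO1} for $\theta=0$ and $\frac12<s<1$ is false without the symmetry assumption.
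\end{rem}

\begin{rem}
We do not treat $\theta<0$ for $d=1$, density for $d=1$, or the coefficients excluded by \eqref{coef}. Our data are not radial, so we do not decide whether the radial thresholds of \cite{HKO1} are thresholds for uniqueness.
\end{rem}

We describe the construction. A free wave $u$ of frequency $N$ and amplitude $g/N$ amplifies $(v,w)$ at the rate $g$. This is the parametric (Raman) instability. Below $s_*$, a function in $H^s$ can contain infinitely many such \emph{pumps} with $g\to\infty$. We place them at widely separated sites. The $k$-th pump amplifies a signal during a time interval near $k^{-1/4}$. Four tiny fast packets of $u$, which we call \emph{kicks}, then carry a fraction of the signal to the next site by two four-wave collisions. The gain beats the loss, so a signal that vanishes at $t=0$ becomes nonzero. Each pump goes on amplifying after its turn. We give it a quadratic phase, which makes it disperse before the nonlinear terms matter.

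Non-uniqueness through an infinite chain of amplifications is classical for linear equations with rough coefficients; see Colombini, Jannelli and Spagnolo \cite{CJS}. Cascades from high to low frequency were used for fluid equations by Palasek \cite{Pa}, Coiculescu and Palasek \cite{CP}, and Cheskidov, Dai and Palasek \cite{CDP}, and linear instability by Albritton, Bru\'e and Colombo \cite{ABC}, following Vishik. Christ \cite{Ch} constructed non-unique generalized solutions of periodic Schr\"odinger equations in negative Sobolev spaces. Widely separated pumps also appear in \cite{KO}. Our tools are the wave packet transform \cite{CF} and normal forms \cite{Sh}.

\medskip
\noindent{\bf Notation.}
We write $\|\cdot\|$ for the $L^2$ norm or the operator norm on $L^2$. A point of phase space is $X=(x,\xi)$, and $R=R(X)=3+|x|+|\xi|$; similarly $R'=R(X')$ and $R''=R(X'')$. All indices $j,k$ are at least $k_0$, a large integer chosen last, unless stated otherwise. Constants do not depend on $k_0$. The symbol $O(M_k^{-\infty})$ means $O(M_k^{-n})$ as $k\to\infty$ for every $n$. Only finitely many such $n$ are used.

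In Section 2 we define the pumps and kicks and prove a weighted energy estimate. In Section 3 we construct the signal for the linearized system. In Section 4 we prove Theorems \ref{thm1} and \ref{thm2}.

\section{Weighted estimates}

Put $W=\overline w$, $U=(u,v,W)$ and $\sigma={\rm diag}(\alpha,\beta,-\gamma)$. Then \eqref{sys} reads
\begin{equation}\label{eq}
\p_tU=i\sigma\Delta U+\cB(U,U),\qquad
\cB(U,U)=i\big((\nabla\cdot\overline W)v,\ (\nabla\cdot W)u,\ \nabla(\overline u\cdot v)\big),
\end{equation}
where $\cB$ is symmetric and real bilinear. We identify a scalar function $p$ with $(pe_1,0,0)$. Then $\cB(p,p)=0$, and
\[
B(p)U:=2\cB(p,U)=i\big(0,\ p(\nabla\cdot W)e_1,\ \nabla(\overline pv_1)\big)
\]
is a symmetric complex linear operator. We always assume $d\ge2$ if $\theta<0$.

\subsection{Pumps and kicks}
Set
\begin{gather*}
N_j=e^j,\quad r_j=e^{j^2},\quad b_j=e^{-j^3},\quad h_j=e^{-j^4},\quad D_j=e^{j^6},\\
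M_j=D_j/h_j,\quad \e_j=M_j^{-n_0},\quad t_j=j^{-1/4},\quad t_j'=t_{j-1}-(2L+1)h_j.
\end{gather*}
The constants $L$ and $n_0\ge10$ are fixed below. Note that $M_j\ll D_{j+1}$ and $D_{j-1}=M_j^{1-o(1)}$. Put
\[
J_j=[t_j,t_{j-1}],\qquad I_j=[t_j',t_{j-1}],\qquad T=t_{k_0}'.
\]
Thus $|J_j|\sim j^{-5/4}$. The $j$-th \emph{site} is $a_j=D_je_1$, except that $a_j=D_je_2$ when $d\ge2$ and $j$ is odd.

The resonance function is
\begin{align*}
\Phi(\eta,\zeta)&=\alpha|\eta|^2-\beta|\eta-\zeta|^2-\gamma|\zeta|^2\\
&=-(\beta+\gamma)\Big(\Big|\zeta-\frac{\beta\eta}{\beta+\gamma}\Big|^2+\frac{\theta|\eta|^2}{(\beta+\gamma)^2}\Big).
\end{align*}
Let $\eta_j=(\beta+\gamma)(\beta+{\rm sgn}(\beta)\sqrt{-\theta})^{-1}N_je_1$. The zero set of $\Phi(\eta_j,\cdot)$ is a sphere, or a point, whose farthest point from the origin is $N_je_1$. Hence
\begin{equation}\label{res}
\Phi(\eta_j,N_je_1)=0,\qquad |\Phi(\eta_j,\zeta)|\gtrsim(|\zeta|-N_j)^2\quad\text{for }|\zeta|\ge N_j.
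\end{equation}
Let $\ell_j=1$ if $\theta=0$ and $\ell_j=N_j$ if $\theta<0$. Put
\[
\phi(y)=e^{-y^2}\sum_{n<20}\frac{y^{2n}}{n!},\qquad
\phi_j(y)=e^{-ijy_d^2/(4\alpha)}\phi(y_1/\ell_j)\phi(y_2)\cdots\phi(y_d).
\]
The $j$-th \emph{pump} is
\[
p_j(t)=j^{12}N_j^{-1}e^{i\alpha(t-t_j)\Delta}\big[e^{i\eta_j\cdot x}\phi_j(x-a_j)\big].
\]
With $t'=t-t_j$ and $y=x-a_j-2\alpha t'\eta_j$, we have
\[
p_j=j^{12}N_j^{-1}e^{i\eta_j\cdot x-i\alpha|\eta_j|^2t'}E_j(t',y),\qquad E_j=e^{i\alpha t'\Delta}\phi_j.
\]
Define $\lambda_j(t)=N_j\|p_j(t)\|_{L^\infty}$, $\Gamma_j(t)=j^{12}(1-jt')^{-1/2}$ and $\vartheta=-jy_d^2/(4\alpha(1-jt'))$.

\begin{lemm}\label{pump}
We have $\lambda_j\le j^{12}+1$ on $[0,t_j]$ and $\lambda_j\le\Gamma_j+1$ on $J_j$. Moreover $\lambda_j\lesssim j^{25/2}$ and $\int_0^1\lambda_j\,dt\lesssim j^{23/2}$. If $t\in J_j$ and $|y_1|/\ell_j,|y_2|,\dots,|y_d|\le j^{-1/2}$, then
\begin{equation}\label{flat}
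j^{12}E_j=\Gamma_je^{i\vartheta}(1+O(j^{-20})).
\end{equation}
\end{lemm}

\begin{proof}
We have $0<\phi\le1$, $1-\phi\sim\min(|y|,1)^{40}$, and $|\phi^{(2n)}|\lesssim\min(|y|,1)^{40-2n}$ for $1\le n\le20$. Taylor's formula in $t$ and Young's inequality give
\[
|e^{i\alpha t\p^2}\phi-\phi|\le\tfrac12(1-\phi)+C|t|^{20}.
\]
Thus $e^{i\alpha t\p^2}\phi$ has modulus at most $1+C|t|^{20}$ and equals $1+O(|y|^{40}+|t|^{20})$. In the variable $y_d$ we use the lens identity
\[
e^{i\alpha t'\p^2}\big[e^{-ijy_d^2/(4\alpha)}\phi\big]
=(1-jt')^{-1/2}e^{i\vartheta}\big(e^{i\alpha t^*\p^2}\phi\big)\Big(\frac{y_d}{1-jt'}\Big),\qquad t^*=\frac{t'}{1-jt'}.
\]
For $t\le t_{j-1}$ we have $|t^*|\le1/j$. This proves \eqref{flat} and
\[
\lambda_j\le\Gamma_j(1+Cj^{-20})(1+C|t'|^{20}).
\]
On $[0,t_j]$ the last factor is at most $(1+j|t'|)^{1/2}$, so the first two claims follow. For all $t$, the lens identity gives $\lambda_j\lesssim j^{12}|1-jt'|^{-1/2}$. Also $\|\widehat{\phi_j}\|_{L^1}\lesssim j^{1/2}$.
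\end{proof}

In Lemma \ref{amp} we will choose points $\ain_j,\aout_j$ within distance $CN_j$ of $a_j$. For $k>k_0$, put
\begin{gather*}
\sx_0=\aout_k,\quad \sx_1=\ain_{k-1},\quad \tau_0=t_k'+Lh_k,\quad \tau_1=\tau_0+h_k,\\
\xi_*=\frac{\sx_1-\sx_0}{2\beta h_k},\qquad \eta_\pm=\frac12\Big(\frac\beta\alpha\pm1\Big)\xi_*.
\end{gather*}
Then
\begin{equation}\label{four}
\eta_+-\eta_-=\xi_*,\qquad \alpha|\eta_+|^2-\alpha|\eta_-|^2=\beta|\xi_*|^2.
\end{equation}
The four \emph{kicks} of level $k$ are
\[
q_{\pm,n}(t)=e^{i\alpha(t-\tau_n)\Delta}\big[e^{i\eta_\pm\cdot(x-\sx_n)}e^{-|x-\sx_n|^2/b_k^2}\big],\qquad n=0,1.
\]
Their velocities are $c_\pm=(\beta\pm\alpha)\xi_*$. Put $c_*=c_++c_-=2\beta\xi_*$. By \eqref{coef}, these three vectors and their differences have size $\sim M_k$. The centre $x_q(t)$ of each kick moves on the line through $\sx_0$ and $\sx_1$. If $L$ is large, then
\begin{equation}\label{centre}
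|x_q(t)|\lesssim M_k\ \text{ on }[0,1],\qquad |x_q(t)|\ge2D_k\ \text{ outside }(t_k',t_{k-1}).
\end{equation}
If $d\ge2$, that line stays at distance at least $D_{k-1}/2$ from the origin.

Let $q_k$ be the sum of the four kicks, $q_{k_0}=0$, and
\[
P_{\le k}=\sum_{k_0\le j\le k}(p_j+\e_jq_j).
\]
We call $p_j$ and $\e_jq_{\pm,n}$ the \emph{packets} of level $j$. For $0\le s<s_*$,
\begin{equation}\label{norm}
\|p_j+\e_jq_j\|_{H^s}\lesssim j^{12}N_j^{s-s_*}.
\end{equation}

\subsection{The system in phase space}
For $0\le t\le1$ define, componentwise,
\[
Vf(x,\xi)=e^{it\sigma|\xi|^2}\int f(y)e^{-i\xi\cdot y}\,\overline{(e^{it\sigma\Delta}g)(y-x)}\,dy,
\]
where $g$ is the multiple of $e^{-|y|^2/2}$ for which $V$ is an isometry. With $\cD=\p_t+2\sigma\xi\cdot\nabla_x$, we have $\cD V=V(\p_t-i\sigma\Delta)$. Evaluating at the times $t_j$ and $\tau_n$ and transporting, we find
\begin{equation}\label{stft}
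\begin{aligned}
|Vp_j|&\lesssim j^CN_j^{-1}\exp\big(-c|x-a_j|/N_j-c|\xi-\eta_j|/j\big),\\
|Vq_{\pm,n}|&\lesssim\exp\big(-cb_j(|x-x_q(t)|+|\xi-\eta_\pm|)\big).
\end{aligned}
\end{equation}

Put $\cT(Z,Z')=V\cB(V^*Z,V^*Z')$. Up to complex conjugation, its components are sums of integrals
\[
\iint\Theta(t;X,X',X'')Z(X'')Z'(X')\,dX'dX''.
\]
Among $\xi,\xi',\xi''$, let $\xi_1,\xi_2,\xi_3$ be the frequencies attached to $u,v,W$. Set
\begin{gather*}
\Xi=1+\max|\xi_i|,\qquad \Phi=\alpha|\xi_1|^2-\beta|\xi_2|^2-\gamma|\xi_3|^2,\\
\sd=|x-x'|+|x-x''|+|\xi_1-\xi_2+\xi_3|,\qquad \cE=e^{-c\sd^2}.
\end{gather*}
The kernel $\Theta$ is $e^{\pm it\Phi}$ times the Fourier transform of a product of three Gaussians, with one derivative on the $W$ factor. Let $\cD_{\rm tot}$ be the derivative along the three flows together. For a small $c>0$,
\begin{equation}\label{kernel}
|\Theta|\lesssim\Xi\,\cE^2,\qquad |(\cD_{\rm tot}\mp i\Phi)\Theta|\lesssim\Xi^2\cE^2.
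\end{equation}
Since $\kappa\ne0$, there is $\delta_0>0$ such that
\begin{equation}\label{nonres}
|\Phi|<\delta_0\Xi^2\ \Longrightarrow\ \Xi\lesssim1+\sd+\min|\xi_i|.
\end{equation}

Let $\mathcal O$ be a set of frequency triples on which $|\Phi|\ge\delta\Xi^2$. Let $\cT_{\mathcal O}$ and $\cN$ have the kernels $1_{\mathcal O}\Theta$ and $1_{\mathcal O}\Theta/(\pm i\Phi)$. Integration by parts gives
\begin{equation}\label{nf}
\cD\cN(Z,Z')=\cT_{\mathcal O}(Z,Z')+\mathcal R(Z,Z')+\cN(\cD Z,Z')+\cN(Z,\cD Z').
\end{equation}
The kernels of $\cN$ and $\mathcal R$ are $O(\delta^{-1}\Xi^{-1}\cE^2)$ and $O(\delta^{-1}\cE^2)$.

\subsection{The energy estimate}
Let $\psi=\psi(t,x,|\xi|)$ be Lipschitz locally in $(t,X)$, except for finitely many upward jumps in $t$. Put $\|Z\|_\psi=\|e^{-\psi}Z\|$ and
\[
\Omega_j=\{|x-a_j|\le2N_j^2,\ |\xi|\le N_j^2\}.
\]
We call $\psi$ \emph{admissible} for a finite sum $P$ of packets if the following hold, with fixed constants.
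\begin{enumerate}
\item[(W1)] $|\psi(t,X)-\psi(t,X')|\lesssim\log^\mu\big(3+|x|+|x-x'|+\big||\xi|-|\xi'|\big|\big)$ with $\mu=3$.
\item[(W2)] If $p_j$ occurs in $P$, then $|\nabla_X\psi|\le N_j^{-3}$ where $|x-a_j|\le2N_j^2$. If a kick of level $j$ occurs, then $|\nabla_X\psi|\le M_j^{-1}$ where $|x-x_q(t)|\le2b_j^{-2}$.
\item[(W3)] $\cD\psi\ge-C$ everywhere, and $\cD\psi\ge\lambda_j-C$ on $\Omega_j$ if $p_j$ occurs in $P$.
\end{enumerate}
Let $\nu(x)=\log^{C_0}(3+|x|)$, with $C_0$ fixed in the next proof. A coefficient $Y$ is \emph{regular with bound $C_*$} if the operator
\begin{equation}\label{reg}
Z\mapsto\iint\nu(x)^2\LR{\xi''}\,\cE\,(|Y|+|\cD Y|)(X'')|Z(X')|\,dX'dX''
\end{equation}
has norm at most $C_*$ for $\|\cdot\|_\psi$. In this integral $\big||\xi|-|\xi'|\big|\le|\xi''|+\sd$. By Schur's test in $(X,X')$ and Cauchy--Schwarz in $X''$, $Y$ is regular if (W1) holds with $\mu=2$ and
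\begin{equation}\label{decay}
\big\|e^{\log^{5/2}R}(|Y|+|\cD Y|)\big\|\le C.
\end{equation}

Finally, $\psi$ is \emph{of algebra type} if it depends only on $(t,R)$ and
\[
|\p_R\psi|\lesssim R^{-1}\log^2R,\qquad -1.25A-C\le\psi\le-0.85A+C.
\]
Here $A=A(t,R)\gtrsim\log^{3/2}R$ is nondecreasing in $R$, and $A(t,4R^{1.01})\le1.03A(t,R)+C$.

\begin{prop}\label{energy}
Let $\psi$ be admissible for $P$, and let $Y$ be regular with bound $C_*$. Let $\iota\in\{0,1\}$, and assume that $\psi$ is of algebra type if $\iota=1$. Suppose that
\begin{equation}\label{Zeq}
\cD Z=2\cT(VP+Y,Z)+\iota\cT(Z,Z)+F
\end{equation}
and $\iota\|Z\|_\psi\le\rho$ on $[s,t]$. Then
\begin{equation}\label{est}
\|Z(t)\|_\psi\le e^{C_1(t-s)}\Big(4\|Z(s)\|_\psi+C_1\int_s^t\|F\|_\psi\Big),
\end{equation}
where $C_1$ depends on $C_*$ and $\rho$ but not on $P$. For $\iota=0$, the same holds for the adjoint equation with time reversed.
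\end{prop}

This is an a priori estimate. We prove it, uniformly in $n$, for the equation whose data and right-hand side are multiplied by the indicator of $\{|x-2t\sigma\xi|+|\xi|\le n\}$. That indicator commutes with $\cD$ and harms none of the bounds below, so we omit it. The truncated equation is an ordinary differential equation in a Hilbert space. Weak limits as $n\to\infty$ give solutions of \eqref{Zeq} that obey \eqref{est}. When $\iota=1$, the functions $V^*Z$ are precompact in $C([s,t];\cS)$, so the quadratic term converges too.

\begin{proof}
Let $\mathcal K^n$ be the space with norm $\|(\nu\LR\xi)^nZ\|_\psi$.

\smallskip
\noindent\underline{Step 1: Packets.}
For $l\in\{-1,0,1\}$ and $n\in\{0,1\}$, consider the kernel
\begin{equation}\label{master}
\int\nu(x)^l\LR{\xi''}^n|Vp_j(X'')|\,\cE\,dX''.
\end{equation}
We call $\{|x''-a_j|\le N_j^2,\ |\xi''-\eta_j|+\sd\le N_j^{1/2}\}$ the main region. There $\psi(X)-\psi(X')=O(1)$ by (W2). Outside it, \eqref{stft} and $\cE$ give a factor
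\[
\exp\big(-c(N_j+|x''-a_j|+|\xi''-\eta_j|+\sd)^{1/6}\big).
\]
This absorbs the factor $e^{\psi(X')-\psi(X)}$ by (W1), and also any power of $N_j\LR{\xi''}$. By Schur's test, \eqref{master} has norm $O(j^{C+6C_0l}N_j^{n-1})$ on $\mathcal K^0$, where the exponent $C$ does not depend on $C_0$. Fix $C_0$ so that $C-6C_0\le-2$. For a kick, take the main region $\{|x''-x_q|+|\xi''-\eta_\pm|+\sd\le b_j^{-2}\}$. The same argument gives the bound $M_j^{-1}$.

We have $\Xi\lesssim\LR{\xi''}\LR\sd\min(\LR\xi,\LR{\xi'})$. Summing over $j$, we see that $\cT(VP,\cdot)$ maps $\mathcal K^n$ to $\mathcal K^{n-1}$ for $n=0,1$. So does any part of its kernel.

For the pump $p_j$, define
\[
\mathcal Q_j=\{|\xi_2|\le N_j^2,\ |\xi_3|\le(1+j^{-14})N_j\},\qquad
\mathcal O_j=\{|\Phi|\ge j^{-30}\Xi^2\}\setminus\mathcal Q_j.
\]
Split the kernel of $2\cT(Vp_j,\cdot)$ into three parts. The first part $\cT_j$ has frequencies in $\mathcal Q_j$ and $x,x'\in B(a_j,2N_j^2)$. The second has frequencies in $\mathcal O_j$. By \eqref{res}, the third part does not meet the main region. On it $\Xi\lesssim N_j^2\LR{\xi''}\LR\sd$ by \eqref{nonres}, so it has norm $O(N_j^{-1})$ on $\mathcal K^0$.

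The operator $\cT_j$ is $VB(p_j)V^*$ with an indicator function on each side. If $Z$ is supported in $\{|\xi|\le N\}$, then $\|\nabla\cdot V^*Z\|\le(N+C)\|Z\|$. Since $B(p_j)$ is symmetric and off-diagonal,
\[
\|\cT_j\|\le\|p_j\|_{L^\infty}\big((1+j^{-14})N_j+C\big)\le\lambda_j+1.
\]
The oscillation of $\psi$ on $\Omega_j$ is $O(N_j^{-1})$. Hence
\begin{equation}\label{block}
|\LR{e^{-\psi}\cT_jZ,e^{-\psi}Z}|\le(\lambda_j+2)\|1_{\Omega_j}Z\|_\psi^2.
\end{equation}

For a kick we take $\mathcal O=\{|\Phi|\ge\delta_0\Xi^2\}$. The remaining part is $O(M_j^{-1})$ on $\mathcal K^0$ by \eqref{nonres}. Let $\cN$ and $\mathcal R$ be associated with these sets as in \eqref{nf}, and summed over all packets. Then $\cN$ maps $\mathcal K^{n-1}$ to $\mathcal K^n$ for $n=0,1$, and $\mathcal R$ is bounded on $\mathcal K^0$. Their norms are $O(\sum_{j\ge k_0}j^CN_j^{-1})$, which is small.

\smallskip
\noindent\underline{Step 2: The quadratic term.}
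Let $\psi$ be of algebra type. We claim that the bilinear operator with kernel $\nu^2\min(\LR{\xi'},\LR{\xi''})\cE$ is bounded on $\mathcal K^0$. By symmetry, assume $|\xi''|\le|\xi'|$. Then $R''\le R'+C\sd$ and $|R-R'|\le R''+C\sd$. It suffices to show
\[
\psi(X')+\psi(X'')-\psi(X)\le-0.3A(t,R'')+C\log^3(3+\sd),
\]
since Schur's test and Cauchy--Schwarz then apply as for \eqref{decay}.

If $R''\lesssim\sd$ or $R'\ge(R'')^{1.01}$, the gradient bound gives $|\psi(X)-\psi(X')|\lesssim\log^3(3+\sd)$, which is enough. Otherwise $R'\ge R''/2$ and $R\le4(R'')^{1.01}$. The left-hand side is then at most
\[
(-0.85/1.03-0.85+1.25\cdot1.03)A(t,R'')+C.
\]
This proves the claim.

For the terms $\cT(Z,Z)$ and $\cT(Y,Z)$ we take $\mathcal O=\{|\Phi|\ge\delta_0\Xi^2,\ \Xi\ge\Xi_0\}$. The claim, \eqref{reg} and \eqref{nonres} give the following bounds.
\begin{itemize}
\item $\cT(Z,Z)$ and $\cT(Y,Z)$ are bounded in $\mathcal K^{-1}$.
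\item Their parts off $\mathcal O$, the terms $\mathcal R$, and $\cN(\cD Y,Z)$ are bounded in $\mathcal K^0$.
\item $\cN(Z,\cdot)$ and $\cN(Y,\cdot)$ map $\mathcal K^{n-1}$ to $\mathcal K^n$ for $n=0,1$. Their norms on $\mathcal K^0$ are $O((\rho+C_*)/\Xi_0)$.
\end{itemize}

\smallskip
\noindent\underline{Step 3: Conclusion.}
Let $\widetilde Z$ be $Z$ minus all the terms $\cN$ above. It does not depend on $\psi$. For large $\Xi_0$ and $k_0$, we have $\|\widetilde Z-Z\|_\psi\le\frac12\|Z\|_\psi$. Moreover $\widetilde Z-Z$ is bounded in $\mathcal K^1$, and $\cD Z-F$ in $\mathcal K^{-1}$, by $C\|Z\|_\psi$. Thus \eqref{nf} yields
\[
\cD\widetilde Z=\sum_j\cT_j\widetilde Z+\widetilde F,\qquad
\|\widetilde F\|_\psi\lesssim\|Z\|_\psi+\|F\|_\psi.
\]
The sets $\Omega_j$ are disjoint. By \eqref{block} and (W3),
\[
\tfrac{d}{dt}\|\widetilde Z\|_\psi\lesssim\|\widetilde Z\|_\psi+\|F\|_\psi.
\]
Upward jumps of $\psi$ decrease the norm, so \eqref{est} follows. The adjoint kernels satisfy the same bounds.
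\end{proof}

\section{The linearized system}

In this section $Y_*$ is any function such that $VY_*$ satisfies \eqref{decay}, with $Y_*=0$ if $d=1$. Constants may depend on the constant in \eqref{decay}. For $s,t\in J_k$, let $S_k(t,s)$ be the propagator of
\begin{equation}\label{lin}
\p_tz=i\sigma\Delta z+2\cB(P_{\le k}+Y_*,z).
\end{equation}
It is real linear, and adjoints refer to ${\rm Re}\LR{\cdot,\cdot}$. Let $S_k^0$ be the complex linear propagator of $\p_tz=i\sigma\Delta z+B(p_k)z$. Proposition \ref{energy} gives $L^2$ and $H^2$ solutions of these equations and of their adjoints, so $L^2$ solutions are unique by duality. Put
\begin{gather*}
A_k=S_k(t_k',t_k),\qquad A_k^0=S_k^0(t_k',t_k),\qquad G_k=\int_{t_k}^{t_k'}\Gamma_k\,dt,\\
\varrho_k=1+|x-a_k|+|\xi|,\qquad \|f\|_{\Sigma_k^m}=\|\varrho_k^mVf\|,\qquad \Pi_k=V^*1_{\{\varrho_k\le r_k\}}V.
\end{gather*}
Here $V$ is taken at the time at which the operator acts. The operator $\Pi_k$ is a self-adjoint contraction, and it maps $L^2$ to $\Sigma_k^m$ with norm $O(r_k^m)$. We write $\delta_a$ for the Dirac mass at $a$ in the component $v_1$. Then $\|\Pi_k\delta_a\|\le r_k^C$.

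\subsection{Amplification}

\begin{lemm}\label{basic}
For each $m$ and large $k$, the following bounds hold, and so do those for the adjoints.
\begin{enumerate}
\item[(i)] $\|S_k(t,s)\|+\|S_k^0(t,s)\|\lesssim\exp\int_s^t\Gamma_k$ for $s\le t$ in $J_k$.
\item[(ii)] On $\Sigma_k^m$, $S_k^0(t,s)$ has norm $O(r_k^m\exp\int_s^t\Gamma_k)$ for $s\le t$ in $I_{k+1}\cup J_k$.
\item[(iii)] On $H^m$, $S_k(t,s)$ has norm $O(M_k^{2m})$ for $s\le t$ in $I_k$, with or without the term $\e_kq_k$.
\item[(iv)] $\|A_k^0-\Pi_kA_k^0\Pi_k\|+\|A_k-\Pi_kA_k^0\Pi_k\|=O(M_k^{-\infty}e^{G_k})$.
\end{enumerate}
\end{lemm}

\begin{proof}
By Lemma \ref{pump}, $\lambda_k\le\Gamma_k+1$ and $\lambda_j\le\Gamma_k-k^{10}$ on $J_k$ for $j<k$. For (i), (ii) and (iii), apply Proposition \ref{energy} with
\[
\psi=\textstyle\int^t\Gamma_k,\qquad
\int^t\Gamma_k+C_mt-m\log(r_k+\varrho_k),\qquad
\int^t\Gamma_k-m\log(M_k^2+|\xi|).
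\]
For large $k$ these weights are admissible, with $\mu=2$ and with constants independent of $m$.

For (iv), let $0\le\omega\le1$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. On $[t_k,t_k']$ take
\[
\psi=\int_{t_k}^t\Gamma_k+(t-t_k)\big(k^6-k^9\omega(k^{-2}\log\varrho_k)\big).
\]
Its oscillation in $X$ is at most $k^8$. It is constant in $X$ on $\Omega_k$ and outside $\{\varrho_k\le r_k\}$. By \eqref{centre}, all packets other than $p_k$ are centred at distance at least $D_k/2$ from $a_k$. Thus (W1) holds with $\mu=2$, and (W2) holds. Also $|\xi\cdot\nabla_x\psi|\lesssim k^{23/4}$, which gives (W3).

Since $k^9|J_k|\sim k^{31/4}$, we obtain $\|(1-\Pi_k)A_k\|\le e^{G_k-k^7}$. The adjoint estimate gives the same bound for $A_k(1-\Pi_k)$. Both bounds also hold for $A_k^0$, and $e^{-k^7}=O(M_k^{-\infty})$.

Finally, by (ii) the solution $S_k^0(t,t_k)\Pi_kf$ is concentrated near $a_k$, where $Y_*$ and the other packets are $O(M_k^{-\infty})$. Duhamel's formula and (i) give $\|(A_k-A_k^0)\Pi_k\|=O(M_k^{-\infty}e^{G_k})$.
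\end{proof}

\begin{lemm}\label{amp}
There are points $\ain_k,\aout_k\in B(a_k,CN_k)$, depending only on $p_k$, such that
\[
g_k:=\LR{\Pi_kA_k^0\Pi_k\delta_{\ain_k},\delta_{\aout_k}}
\quad\text{satisfies}\quad |g_k|\gtrsim N_k^{-1}e^{G_k}.
\]
\end{lemm}

\begin{proof}
Use the coordinates $t',y$ of Lemma \ref{pump}. Fix a nonzero $\chi\in C_c^\infty(B(0,1))$ and put $\chi_k(y)=\chi(k^{1/2}y_1/\ell_k,k^{1/2}y_2,\dots,k^{1/2}y_d)$. With $\zeta=N_ke_1$, $\xi=\eta_k-\zeta$ and $G(t)=\int_{t_k}^t\Gamma_k$, define $z$ by
\[
v_1=\cosh G(t)\,e^{i\vartheta}e^{i\xi\cdot x-i\beta|\xi|^2t'}\chi_k,\qquad
W=\sinh G(t)\,e^{-i\zeta\cdot x+i\gamma|\zeta|^2t'}\chi_ke_1,
\]
the other components being zero. We insert $z$ in $\p_tz=i\sigma\Delta z+B(p_k)z$.

By \eqref{res} and \eqref{flat}, the coupling terms cancel the derivatives of $\cosh G$ and $\sinh G$, up to $O(e^{G(t)}\|\chi_k\|)$ in $L^2$. The terms in which $\p_t$ or $\Delta$ falls on $e^{i\vartheta}\chi_k$ or $\chi_k$, in the frame of the pump, are $O(ke^{G(t)}\|\chi_k\|)$. It remains to consider the transport terms due to the differences between the velocities $2\alpha\eta_k$, $2\beta\xi$ and $2\gamma\zeta$. If $\theta=0$, these velocities coincide. If $\theta<0$, the differences are $O(N_k)e_1$, while $\vartheta$ does not depend on $y_1$ and $\ell_k=N_k$. The transport terms are then $O(k^{1/2}e^{G(t)}\|\chi_k\|)$.

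Since $k|J_k|\sim k^{-1/4}$, Lemma \ref{basic} (i) gives
\[
\|A_k^0z(t_k)-z(t_k')\|\lesssim k^{-1/4}e^{G_k}\|\chi_k\|.
\]
Let $f=z(t_k)$, and let $f'$ be the $v_1$ component of $z(t_k')/\cosh G_k$. By Lemma \ref{basic} (iv),
\[
|\LR{\Pi_kA_k^0\Pi_kf,f'}|\gtrsim e^{G_k}\|\chi_k\|^2.
\]
Both functions lie in the component $v_1$ and are supported in $B(a_k,CN_k)$. Also $\|f\|_{L^1}\|f'\|_{L^1}\lesssim N_k\|\chi_k\|^2$. Hence the smooth kernel of $\Pi_kA_k^0\Pi_k$ is as large as claimed at some pair of points.
\end{proof}

\subsection{Transfer between two sites}

\begin{lemm}\label{link}
If $n_0$ is large enough, there is $\mu_k\in\C$ with $|\mu_k|\sim\e_k^4b_k^{d+2}M_k^{-2}$ such that, for $f\in L^2$,
\[
\Pi_{k-1}S_k(t_{k-1},t_k')\Pi_kf
=\mu_k\Big(\LR{\Pi_kf,\delta_{\aout_k}}\,\Pi_{k-1}\delta_{\ain_{k-1}}+O_{L^2}(b_k^{1/2}\|f\|)\Big).
\]
\end{lemm}

\begin{proof}
We drop the index $k$ from $M,b,h,r,\e,q$. Let $\|f\|=\|f'\|=1$. A function on $I_k$ is \emph{negligible} if it is $O(M^{-\infty})$ in every $H^m$.

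Consider \eqref{lin} without the term $\e q$. Let $\cI$ be its Duhamel operator from $t_k'$. Let $z^0$ be its solution with $z^0(t_k')=\Pi_kf$, and let $\phi^0$ be the adjoint solution with $\phi^0(t_{k-1})=\Pi_{k-1}f'$. Put
\[
B=B(q),\qquad z^1=\cI Bz^0,\qquad \phi^1=\cI^*B\phi^0.
\]
Iterating Duhamel's formula, we see that ${\rm Re}\LR{S_k\Pi_kf,\Pi_{k-1}f'}$ is the real part of
\begin{equation}\label{dyson}
\begin{aligned}
\LR{z^0,\phi^0}(t_{k-1})+\int_{I_k}\big(&\e\LR{Bz^0,\phi^0}+\e^2\LR{Bz^1,\phi^0}\\
&+\e^3\LR{Bz^1,\phi^1}+\e^4\LR{\cI Bz^1,B\phi^1}\big)dt,
\end{aligned}
\end{equation}
up to $O(\e^5M^{C_2})$. By Lemma \ref{basic} (iii), $C_2$ does not depend on $n_0$. We fix $n_0=C_2+10$.

\smallskip
\noindent\underline{Step 1: The first iterates stay at their sites.}
By \eqref{centre} and \eqref{decay}, the only coefficient of the equation without $\e q$ that is not $O(M^{-\infty})$ within distance $D_{k-1}/4$ of $a_k$ is $p_k$. By Lemma \ref{basic} (ii) and (iii), $z^0$ is therefore $S_k^0(t,t_k')\Pi_kf$ up to a negligible function. We replace it by this solution. Then
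\[
|\p_t^n\p_x^az^0|\lesssim r^C\LR{x-\sx_0}^{-l},
\]
with $C$ depending on $n,a,l$.

The kicks $q_{\pm,0}$ pass $\sx_0$ at time $\tau_0$. The kicks $q_{\pm,1}$ pass it at two other times. These three times are at distance $\gtrsim h$ from each other and from $\p I_k$, and $Mh=D_k$. Let $\cA$ be the class of finite sums of functions $F$ such that, for all $n,a,l$,
\[
|\p_t^n\p_x^aF|\lesssim b^{-C}M^n\LR{x-\sx_0}^{-l}\LR{M(t-\tau)}^{-l},
\]
where $\tau$ is one of the three times and $C=C(n,a,l)$. Such functions are $O(b^{-C}M^{-1})$ in $L^1_tH^m$.

Enumerate the kicks as $q^{(i)}$, with frequencies $\eta^{(i)}$ and phases $\varphi_i=\eta^{(i)}\cdot x-\alpha|\eta^{(i)}|^2t$. Then
\[
Bz^0\in\sum_i\big(e^{i\varphi_i}\cA+Me^{-i\varphi_i}\cA\big).
\]
On the components $(v_1,W)$, conjugation of $\p_t-i\sigma\Delta-B(p_k)$ by $e^{\pm i\varphi_i}$ gives
\[
i|\eta^{(i)}|^2\,{\rm diag}(\beta\mp\alpha,\ -\gamma\mp\alpha)+L',\qquad L':\cA\to M\cA.
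\]
By \eqref{coef} the matrix is invertible, with inverse $O(M^{-2})$. A truncated Neumann series thus solves the equation for $z^1$ up to any power of $M^{-1}$. It is negligible at $t_k'$. By Lemma \ref{basic} (iii), $z^1$ agrees with it to any order. Its leading term lies in the component $W$ and equals
\[
\sum_i\frac{-i\eta^{(i)}}{(\alpha-\gamma)|\eta^{(i)}|^2}\,\overline{q^{(i)}}\,v^0,
\]
where $v^0$ is the $v_1$ component of $z^0$. All other terms are in $M^{-2}e^{\pm i\varphi_i}\cA$. Consequently,
\begin{equation}\label{pot}
Bz^1=-\frac{i}{\alpha-\gamma}|q|^2v^0+O_{L^1_tL^2}(b^{-C}M^{-2}).
\end{equation}
From now on, scalar functions stand in the component $v_1$.

The same argument applies to $\phi^0$ and $\phi^1$ at $\sx_1$, with the pump $p_{k-1}$. It gives \eqref{pot} for $B\phi^1$, with the opposite sign and with $v^0$ replaced by the $v_1$ component $\tilde v^0$ of $\phi^0$. Since $z^0,z^1$ and $\phi^0,\phi^1$ are concentrated at different sites, the first four terms of \eqref{dyson} are $O(M^{-\infty})$. The coefficient of $\e^4$ is
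\begin{equation}\label{fourth}
-\frac1{(\alpha-\gamma)^2}\int\LR{\cI(|q|^2v^0),|q|^2\tilde v^0}\,dt+O(b^{-C}M^{-3}).
\end{equation}

\smallskip
\noindent\underline{Step 2: The wave that travels.}
Let $\varphi_*=\xi_*\cdot x-\beta|\xi_*|^2t$. By \eqref{four}, up to a negligible function,
\[
|q|^2v^0=\sum_i|q^{(i)}|^2v^0+\overline{q_{+,0}}q_{-,0}v^0+F_0,\qquad F_0=q_{+,0}\overline{q_{-,0}}v^0.
\]
The three terms lie in $\cA$, $e^{-i\varphi_*}\cA$ and $e^{i\varphi_*}\cA$.

By Lemma \ref{basic} (ii), the image of the first term under $\cI$ stays near $a_k$. Its contribution to \eqref{fourth} is $O(M^{-\infty})$.

Dividing the second term by $2i\beta|\xi_*|^2$ solves the equation with an error $O(b^{-C}M^{-2})$ in $L^1_tL^2$. Its image under $\cI$ is thus $O(b^{-C}M^{-2})$ in $L^\infty_tL^2$.

For the third term, put
\[
v^*=\int_{t_k'}^te^{i(t-t')\beta\Delta}F_0\,dt',\qquad
W^*=\frac{\xi_*\overline Pv^*}{i(\beta+\gamma)|\xi_*|^2},\qquad P=P_{\le k}-\e q.
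\]
The function $e^{-i\varphi_*}v^*$ is $O(b^{-C}M^{-1})$ in every $H^m$. It is concentrated on the line through $\sx_0$ and $\sx_1$, so its interaction with $Y_*$ is negligible. Also $\|P\|_{W^{2,\infty}}\le N_k^2$ and $\p_tP=i\alpha\Delta P$. The term $W^*$ cancels the leading part of $i\nabla(\overline Pv^*)$. Therefore $(v^*,W^*)$ solves the equation with source $F_0$, up to $O(b^{-C}(hM^{-1}+M^{-2}))$ in $L^1_tL^2$. Since $W^*=O(b^{-C}M^{-2})$ and $M^{-1}\ll h$,
\[
\cI F_0=v^*+O_{L^\infty_tL^2}(b^{-C}hM^{-1}).
\]
We decompose $|q|^2\tilde v^0$ in the same way. Only $F_1=q_{+,1}\overline{q_{-,1}}\tilde v^0$ has its frequencies near $\xi_*$. Hence the integral in \eqref{fourth} equals
\[
\int\LR{v^*,F_1}\,dt+O(b^{-C}hM^{-2}).
\]

\smallskip
\noindent\underline{Step 3: The main term.}
Let $y=x-\sx_0-c_*(t-\tau_0)=x-\sx_1-c_*(t-\tau_1)$. Put
\[
H(t,y)=\exp\big(-b^{-2}(|y+c_-t|^2+|y+c_+t|^2)\big),\qquad Q(y)=\int_\R H(t,y)\,dt.
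\]
Since $|c_+-c_-|\sim M$, we have $|y+c_-t|+|y+c_+t|\sim|y|+M|t|$. Thus $\|Q\|^2\sim b^{d+2}M^{-2}$. Up to constant phases,
\begin{align*}
e^{-i\varphi_*}F_0&=\LR{\Pi_kf,\delta_{\sx_0}}H(t-\tau_0,y)+O\big(r^Cb\,H(t-\tau_0,y)^{1/2}\big),\\
e^{-i\varphi_*}F_1&=\LR{\Pi_{k-1}f',\delta_{\sx_1}}H(t-\tau_1,y)+O\big(r^Cb\,H(t-\tau_1,y)^{1/2}\big).
\end{align*}
Here we used the bounds on the derivatives of $v^0,\tilde v^0$, and $h\ll b^3$. In the variable $y$, the free evolution of the envelope $e^{-i\varphi_*}F_0$ over $I_k$ differs from the identity by a relative error $O(hb^{-C})$. Since $\tau_1-\tau_0\gg b/M$, we get
\[
\int\LR{v^*,F_1}\,dt=e^{i\omega}\|Q\|^2\Big(\LR{\Pi_kf,\delta_{\sx_0}}\LR{\Pi_{k-1}\delta_{\sx_1},f'}+O(r^Cb)\Big),
\]
with $\omega\in\R$ independent of $f,f'$. Put $\mu_k=-\e^4(\alpha-\gamma)^{-2}e^{i\omega}\|Q\|^2$. All the errors are $O(b^{1/2}|\mu_k|)$, and $f'$ was arbitrary.
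\end{proof}

\subsection{The chain}
Put $\Lambda(t)=t^{-47}/47$. Then $-\Lambda'(t_k)=k^{12}$, $\Lambda(t_k)=k^{47/4}/47$, and
\[
G_k=(1+o(1))\big(\Lambda(t_{k+1})-\Lambda(t_k)\big)\sim k^{43/4}.
\]

\begin{prop}\label{chain}
For every $K>k_0$, there is $z\in C([t_K',T];L^2)$ which solves \eqref{lin} on each $J_k$ and satisfies $\|z(t)\|\le e^{-0.99\Lambda(t)}$. For $k_0\le k\le K$, there is $f_k'$ with $\|f'_k\|=1$ and
\begin{equation}\label{lower}
|\LR{z(t_k'),\Pi_kf_k'}|\ge e^{-1.01\Lambda(t_k')}.
\end{equation}
\end{prop}

\begin{proof}
We show by downward induction that
\begin{equation}\label{cone}
z(t_k')=\Pi_kf_k+e_k',\qquad \|f_k\|\le b_k^{-1/4}|y_k|,\qquad \|e_k'\|\le M_k^{-4n_0-4}|y_k|,
\end{equation}
where $y_k=\LR{\Pi_kf_k,\delta_{\aout_k}}\ne0$. We start with $f_K=\Pi_K\delta_{\aout_K}$ and $e_K'=0$. Then $y_K=\|f_K\|^2\gtrsim1$, so \eqref{cone} holds.

Assume \eqref{cone} for $k$. Lemmas \ref{basic} (i) and \ref{link} give
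\begin{gather*}
\|z(t_{k-1})\|\lesssim b_k^{-1/4}|y_k|,\\
\Pi_{k-1}z(t_{k-1})=\mu_ky_k\big(\Pi_{k-1}\delta_{\ain_{k-1}}+O(b_k^{1/4})\big).
\end{gather*}
Put $f_{k-1}=A_{k-1}^0\Pi_{k-1}z(t_{k-1})$. By Lemma \ref{amp},
\[
y_{k-1}=\mu_ky_kg_{k-1}(1+o(1)),\qquad
\|f_{k-1}\|\le r_k^Ce^{G_{k-1}}|\mu_ky_k|\le r_k^{C'}|y_{k-1}|.
\]
Lemma \ref{basic} (iv) gives $\|e_{k-1}'\|=O(M_k^{-\infty}e^{G_{k-1}}|y_k|)=O(M_k^{-\infty}|y_{k-1}|)$. This closes the induction and shows that
\[
\log|y_{k-1}/y_k|=G_{k-1}+O(k^6).
\]
Multiply $z$ by a positive constant so that $|y_{k_0}|=e^{-\Lambda(t_{k_0})}$. Then $\log|y_k|=-(1+o(1))\Lambda(t_k)$, uniformly in $k$ and $K$ as $k_0\to\infty$. On $J_k$ we have $\|z\|\le M_k^C|y_k|$, which gives the upper bound.

Finally, $|y_k|\le r_k^C\|\Pi_kf_k\|$ by Bernstein's inequality and the bounds for $\Pi_k$, since $\|f_k\|\le r_k^{C'}|y_k|$. Hence $\|\Pi_kz(t_k')\|\ge r_k^{-C}|y_k|$, because $\|\Pi_k^2f\|\ge\|\Pi_kf\|^2/\|f\|$. This gives \eqref{lower}.
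\end{proof}

\section{Proof of the non-uniqueness}

We use weights that depend only on $(t,R)$. Given functions $\psi_j(t)$ for all $j\ge1$, put $J=(\log R)^{1/6}$. Let $\psi=\psi_j$ where $|J-j|\le\frac13$, and interpolate linearly in $J$. The $j$-th plateau contains $\{D_j/4\le R\le M_j^{1+1/j^2}\}$ for large $j$. Between the $j$-th plateau and the next,
\begin{equation}\label{slope}
R|\p_R\psi|+|\xi\cdot\nabla_x\psi|\lesssim j^{-5}|\psi_{j+1}-\psi_j|.
\end{equation}

\subsection{The first solution}

\begin{prop}\label{first}
Let $d\ge2$, and let the components of $U_*$ be polynomials times $e^{-|x|^2/2}$. If $k_0$ is large, then for every $K$ there is a solution $P_{\le K}+Y_*$ of \eqref{eq} on $[0,T]$ with $Y_*(0)=U_*$. The function $VY_*$ satisfies \eqref{decay}, with a constant depending only on $U_*$.
\end{prop}

\begin{proof}
Take $\psi_j=-j^{16}+j^{13}t$. When $j>k_0$ and $t\ge t_j'$, replace this by $-(j-1)^{16}+(j-1)^{13}t$. The jumps are upward. The right-hand side of \eqref{slope} is $O(j^{10})$, and $\lambda_j\lesssim j^{25/2}$. This gives (W1), (W3), and (W2) for the pumps.

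For $t\notin I_j$, a kick of level $j$ lies in the $j$-th plateau by \eqref{centre}. For $t\in I_j$, it satisfies $|x_q|\ge D_{j-1}/2$ because $d\ge2$, and $\psi_{j-1}=\psi_j$. In both cases, near the kick, $\nabla_X\psi$ vanishes unless $J\ge j+\frac13$. There it is at most $M_j^{-1}$. So (W2) holds. The weight is of algebra type with $A=\log^{8/3}R$.

The equation for $VY_*$ is \eqref{Zeq} with $P=P_{\le K}$, $\iota=1$ and $Y=F=0$. The norm $\|VU_*\|_\psi$ is bounded independently of $k_0$ and $K$, and $T\to0$ as $k_0\to\infty$. Proposition \ref{energy} and a continuity argument give a solution with $\|VY_*\|_\psi\le8\|VU_*\|_\psi$ on $[0,T]$. The equation bounds $\cD VY_*$ in $\mathcal K^{-1}$. Since $\frac83>\frac52$, \eqref{decay} follows.
\end{proof}

If $U_*=0$, we take $Y_*=0$, in any dimension.

\subsection{The second solution}
Let $z$ be given by Proposition \ref{chain} for this $Y_*$ and $K$. Put
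\[
A(t,R)=\max\big(\Lambda(t),\tfrac1{47}\log^{47/24}R\big).
\]

\begin{prop}\label{second}
There is a solution $P_{\le K}+Y_*+y$ of \eqref{eq} on $[t_K',T]$ such that
\[
\|e^{0.8A}Vy(t)\|\le1,\qquad \|y(t_k')\|\ge e^{-1.05\Lambda(t_k')}\quad(k_0\le k\le K).
\]
\end{prop}

\begin{proof}
For $t\in J_k$, set
\[
\psi_j(t)=
\begin{cases}
-1.2\Lambda(t),& j\le k,\\
-0.9\Lambda(t_j)+\int_0^t(\lambda_j+j^7)\,dt',& j>k.
\end{cases}
\]
By Lemma \ref{pump}, the integral is $O(j^{23/2})=o(\Lambda(t_j))$. This is where the dispersion of the pumps is used. Hence the jumps are upward and $-1.25A\le\psi\le-0.85A$.

The weight is constant for $J\le k+\frac13$. Beyond that, the right-hand side of \eqref{slope} is $O(j^{27/4})$. Thus $\psi$ is of algebra type and satisfies (W1) with $\mu=2$. Condition (W3) holds because $-1.2\Lambda'\ge\Gamma_k+1$ on $J_k$. By \eqref{centre}, packets of level at most $k$ lie in $\{J\le k+\frac14\}$, and those of level $j>k$ lie in the $j$-th plateau. This gives (W2).

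Let $\chi_0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
\chi=\chi_0\big(R\exp(-(t^{-4}+3)^6)\big),\qquad Z^a=\chi Vz.
\]
For $t\in J_k$, we have $\chi=1$ where $R\le D_{k+2}$ and $\chi=0$ where $R\ge2D_{k+3}$. We seek $y=V^*(Z^a+Z)$ with $Z(t_K')=0$. Let $\mathcal L_k=2\cT(VP_{\le k}+VY_*,\cdot)$, so that $\cD Vz=\mathcal L_kVz$. It suffices to solve \eqref{Zeq} with $P=P_{\le K}$, $Y=VY_*+Z^a$, $\iota=1$ and
\[
F=\cT(Z^a,Z^a)+2\cT(V(P_{\le K}-P_{\le k}),Z^a)+(\mathcal L_k\chi-\chi\mathcal L_k-\cD\chi)Vz.
\]

\smallskip
\noindent\underline{Step 1: The coefficient is regular.}
For $VY_*$ this follows from \eqref{decay}. The functions $Z^a$ and $\cD Z^a$ are supported in $\{R\le2D_{k+3}\}$, and their $L^2$ norms are at most $D_{k+4}^Ce^{-0.99\Lambda(t)}$. Here $\log D_{k+5}=o(\Lambda(t))$. In \eqref{reg} we have
\[
\psi(X')-\psi(X)\le0.5\Lambda(t)+C\log^2(3+\sd).
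\]
Indeed, $\psi$ takes values in $[-1.3\Lambda(t),-0.85\Lambda(t)]$ on $\{R\le D_{k+5}\}$. For larger $R$, shifts of size $2D_{k+3}$ change it by $O(1)$. Hence $Z^a$ is regular.

\smallskip
\noindent\underline{Step 2: The source is small.}
We claim that $\|F(t)\|_\psi\le e^{-0.05\Lambda(t)}$. On $\{R\le D_{k+4}\}$, the term $\cT(Z^a,Z^a)$ contributes at most $D_{k+4}^Ce^{(1.3-1.98)\Lambda(t)}$. Outside this set it has Gaussian decay.

For the other terms, let $\mathcal Z=\{D_{k+1}/4\le R\le D_{k+4}\}$. On $\mathcal Z$ we have $\psi\ge-0.92\Lambda(t)$, so the contribution is at most $D_{k+4}^Ce^{-0.07\Lambda(t)}$. The function $\cD\chi$ is supported in $\mathcal Z$.

Now let $X\notin\mathcal Z$. If $\chi(X)\ne\chi(X')$, then $|R-R'|\gtrsim R+R'+D_{k+1}\gg M_k$. By \eqref{stft} and \eqref{decay}, the kernel of $\mathcal L_k\chi-\chi\mathcal L_k$ then gains a factor
\[
\exp\big(-c\log^{5/2}(R+R'+D_k)\big).
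\]
Consider next a packet of level $j>k$ acting on $Z^a$, so that $R'\le2D_{k+3}$. If $R<D_{k+1}/4$, then $x$ is at distance $\gtrsim D_j$ from the centre of the packet. If $j\ge k+4$, the same is true of $x'$. If $R>D_{\max(j+1,k+4)}$, then $R-R'\gtrsim R\gg M_j$. These cases cover $X\notin\mathcal Z$, and \eqref{stft} gives the same factor with $D_j$ in place of $D_k$. These factors are summable in $j$ and dominate $e^{-\psi}\le\exp(C\log^2(R+D_k))$. The claim follows.

\smallskip
\noindent\underline{Step 3: Conclusion.}
Proposition \ref{energy} and a continuity argument give a solution with $\|Z\|_\psi\le1$ on $[t_K',T]$. Since $VV^*$ has a Gaussian kernel, the upper bound for $y$ follows.

The function $V\Pi_kf_k'$ has Gaussian decay away from $\{\varrho_k\le r_k\}$. Near that set, at time $t_k'$, we have $\chi=1$ and $\psi=-1.2\Lambda(t_k')$. Therefore
\[
\LR{y(t_k'),\Pi_kf_k'}=\LR{z(t_k'),\Pi_kf_k'}+O(e^{-1.1\Lambda(t_k')}).
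\]
The lower bound now follows from \eqref{lower}.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
We may assume $0\le s<s_*$. For Theorem \ref{thm1} take $U_*=0$. For Theorem \ref{thm2} take any $U_*$ as in Proposition \ref{first}; these functions are dense in $\cH^s$. By \eqref{norm}, $P_{\le K}$ converges in $C([0,1];H^s)$ to a free wave $P$, and $\|P(0)\|_{H^s}\to0$ as $k_0\to\infty$. It suffices to prove that $U_0=U_*+P(0)$ is branching for all large $k_0$.

Let $Y_*^K$ and $y^K$ be the functions constructed above, with $y^K=0$ for $t<t_K'$. They are bounded in $\cS$, uniformly in $t$ and $K$. So are their time derivatives (for $t>t_K'$ in the case of $y^K$), by the equation and the bounds in $\mathcal K^{-1}$ from the proof of Proposition \ref{energy}. Moreover, every Schwartz seminorm of $y^K(t)$ is $O(e^{-\Lambda(t)/3})$. Along a subsequence, $Y_*^K\to Y_*$ and $y^K\to y$ in $\cS$, uniformly on $[0,T]$. The limits are continuous, with $Y_*(0)=U_*$ and $y(0)=0$. Put
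\[
U^{(0)}=P+Y_*,\qquad U^{(1)}=P+Y_*+y.
\]
Both are solutions with datum $U_0$, and both satisfy (b). Property (c) follows from the bound on the seminorms of $y$ and from $\|y(t_k')\|\ge e^{-1.05\Lambda(t_k')}$, which holds for all $k\ge k_0$.

On $[0,T/2]$, the Schwartz solutions
\[
P_{\le K}+Y_*^K\qquad\text{and}\qquad (P_{\le K}+Y_*^K+y^K)(\cdot+t_K')
\]
converge in $C([0,T/2];\cH^s)$ to $U^{(0)}$ and $U^{(1)}$. This is (a). If $U_*=0$, then $U^{(0)}=P$. \qed

\end{document}
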